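\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\begin{center}
{\large\bf The Unbroken Lorentz Gauge Groups of the Quantised Palatini Action}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The Palatini action gauges the non-compact group $SL(2,\C)$. Balachandran placed its Gauss law on a Hilbert space by quantising $SU(2)$ and complexifying. Here we determine every subgroup of $SL(2,\C)$ which can be gauged unitarily in a superselection sector of the canonical fields. In any sector with fields that are operator-valued distributions, the unbroken gauge transformations preserve at each point a timelike vector, a null direction or a pair of null directions. So the full Gauss algebra never acts by self-adjoint operators. Conversely, each of the three cases is realised in an irreducible representation. The null case is non-Gaussian and keeps a four-dimensional non-compact group which contains boosts. Its fields have as many derivatives as one wishes, so that Wilson lines, the Chern--Simons term and the invertibility of the frame become well-defined operators. The classification holds both for connection variables and for frame variables.
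\end{abstract}

\section{Introduction}

All fields below live on the slice $\R^3$ of the spacetime $\R^4$. The action is
\begin{equation}
S=\frac1{4G}\int\epsilon_{abcd}\,e^a\wedge e^b\wedge F^{cd},\qquad F=dA+A\wedge A,
\end{equation}
with $e$ the frame and $A$ a real Lorentz connection. Units and orientation are chosen so that the symplectic potential is $\int\epsilon_{abcd}\,e^a\wedge e^b\wedge\delta A^{cd}$.

One can read off two canonical pairs. The first is $A$ with its electric field $E_{cd}=\epsilon_{abcd}e^a\wedge e^b$. As in \cite{Bal}, the quadratic relations among the components of $E$ are then left as constraints. The second comes from dropping an exact term. It is $e^a$ with $p_a=-2\epsilon_{abcd}e^b\wedge A^{cd}$, and needs no such constraints \cite{BC}.

In either case the smeared Gauss law $Q(\chi)$ generates the gauge transformations $e^{t\chi}$, where $\chi$ has values in $sl(2,\C)$. The question is how much of it can act on a Hilbert space.

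Balachandran \cite{Bal} takes self-adjoint $SU(2)$ fields and reaches $SL(2,\C)$ by complex linear combinations. Boosts then act by complex orthogonal matrices, and not unitarily. He goes on to superselection sectors, Wilson lines and theta vacua at a formal level. This leaves open whether a better representation keeps the boosts, and whether $SU(2)$ is the only option.

Both questions are answered here. Consider the subgroups
\begin{equation}\label{groups}
H_{\rm t}=SU(2),\qquad H_{\rm n}=\{\text{upper triangular}\},\qquad H_{\rm p}=\{\text{diagonal or antidiagonal}\}
\end{equation}
of $SL(2,\C)$. They are the stabilisers of a timelike vector, a null direction and a pair of null directions. The image of $H_{\rm n}$ in the Lorentz group is $SIM(2)$ \cite{CG}. Our result is:

\begin{quote}
{\it A subgroup of $SL(2,\C)$ can be gauged unitarily in some superselection sector if and only if it is conjugate to a subgroup of $H_{\rm t}$, $H_{\rm n}$ or $H_{\rm p}$.}
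\end{quote}

Necessity is Theorem \ref{break}, which is a stronger, pointwise statement. It assumes no vacuum, no dynamics and no Fock structure. Sufficiency is Theorem \ref{keep}.

The compact case of sufficiency is essentially known. It is the energy representation of Ismagilov, of Gelfand, Graev and Vershik, and of Albeverio and H{\o}egh-Krohn \cite{energy}. Thiemann \cite{Th} has recently found Fock representations for gravity which carry local rotations and diffeomorphisms, the boosts having been removed classically. Vershik and Graev \cite{VG} represent Lorentz current groups using measures on sums of point masses, but these do not carry canonical fields. Niedermaier and Seiler \cite{NS} show that non-amenable symmetries have no invariant states in certain lattice models, which does not by itself forbid unitary implementers. Holonomy quantisations of non-compact groups \cite{loop} use other variables and lie outside our hypotheses. To our knowledge, Theorem \ref{break} and the non-compact cases of Theorem \ref{keep} are new.

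\section{Introducing Sectors}\label{sectors}

Write $(\phi,p)$ for either canonical pair. The field $\phi$ has values in $V\otimes\R^3$, where $V$ is the real vector space $sl(2,\C)$ or $\R^{1,3}$. Let $R$ be the action of $SL(2,\C)$ on $V$. Norms and transposes refer to a fixed $SU(2)$-invariant Euclidean metric on $V$.

A smooth map $g:\R^3\to SL(2,\C)$ acts by
\begin{equation}\label{action}
g\cdot\phi=R(g)\phi+c_g,\qquad g\cdot p=R(g)^{-T}\Big(p+\frac{\delta S_g}{\delta\phi}\Big).
\end{equation}
For the connection, $c_g=-dg\,g^{-1}$ and $S_g=0$. For the frame, substituting the transformed $A$ in $p_a$ gives $c_g=0$ and
\begin{equation}\label{Sg}
S_g(e)=\int\epsilon_{abcd}\,e^a\wedge e^b\wedge(g^{-1}dg)^{cd},\qquad S_{gg'}(e)=S_g(g'\cdot e)+S_{g'}(e).
\end{equation}
The variation of $S_g$ makes sense for every $g$. We use $S_g$ itself only when $dg$ has compact support.

Let $\D=C_c^\infty(\R^3,V\otimes\R^3)$. A {\it representation} is a pair of strongly continuous unitary representations $u(f)=e^{i\phi(f)}$, $v(h)=e^{-ip(h)}$ of the additive group $\D$ on a separable Hilbert space, with
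\begin{equation}
v(h)^*u(f)v(h)=e^{i(f,h)}u(f).
\end{equation}
It is a {\it sector} if the von Neumann algebra generated by $u,v$ has trivial centre. Irreducible representations are examples.

We call $g$ {\it unbroken} if a unitary $U$ satisfies $U^*\phi U=g\cdot\phi$ and $U^*pU=g\cdot p$ in Weyl form.

By Minlos' theorem \cite{GV}, $u(f)=\int e^{i\phi(f)}d\mathsf P(\phi)$ for a unique projection-valued measure $\mathsf P$ on the distributions $\D'$. Choose a probability measure $\mu$ with the same null sets. Uniqueness of $\mathsf P$ gives three facts.
\begin{enumerate}
\item $\mu$ is {\it quasi-invariant} under $\phi\to\phi+h$, $h\in\D$. That is, its null sets are preserved.
\item In a sector, $\mu$ is {\it ergodic}: if $F$ is bounded and $F(\phi+h)=F(\phi)$ a.e.\ for each $h\in\D$, then $F$ is constant a.e. For $\int F\,d\mathsf P$ lies in the centre.
\item Unbroken transformations belong to the group $\Gamma$ of all smooth $g$ for which $\phi\to g\cdot\phi$ preserves the null sets of $\mu$.
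\end{enumerate}

Remark: Item 3 still holds if $U$ is only bounded and invertible, with $U^{-1}$ for $U^*$, since its polar part is then a unitary intertwiner. Item 2 still holds if the algebra has further generators commuting with $u$, such as matter fields.

Finally, a subgroup of $SL(2,\C)$ is {\it elementary} if it has a finite orbit in the union of hyperbolic space and its sphere of null directions. This means that it is conjugate into one of the groups \eqref{groups}. Each of these has just one finite orbit, so is maximal among elementary groups. A matrix is {\it loxodromic} if it is conjugate to ${\rm diag}(z,z^{-1})$ with $|z|>1$. A non-elementary group contains two loxodromic elements with no common eigenline \cite[Theorem 5.1.3]{Beardon}.

\section{Treatment of the Gauss Law: What Must Break}

\begin{theorem}\label{break}
In every sector and at every $x\in\R^3$, the group $\Gamma(x)=\{g(x):g\in\Gamma\}$ is elementary.
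\end{theorem}

The idea is that $\phi$ is never smooth, so that its short distance behaviour near $x$ defines a polarisation in $V$. Smooth shifts do not affect this polarisation. By ergodicity, its statistics is then the same in all states of the sector, and so is invariant under $\Gamma(x)$.

\subsection{The Short Distance Polarisation}

The first lemma is the usual cluster property of factors.

\begin{lemma}\label{mix}
Let $F_N$ be uniformly bounded measurable functions with $F_N(\phi+h)-F_N(\phi)\to0$ a.e.\ for each $h\in\D$. Then $\int F_N\,d\mu'-\int F_N\,d\mu\to0$ for every probability measure $\mu'\ll\mu$.
\end{lemma}

\begin{proof}
Translations are weak-$*$ continuous on $L^\infty(\mu)$. So every weak-$*$ cluster point of $(F_N)$ is translation invariant, hence constant. Constants vanish against $d\mu'/d\mu-1\in L^1(\mu)$.
\end{proof}

Let $O$ be an open ball. Let $\Pi(y):V\to\bar V$, $y\in O$, be a smooth family of linear surjections onto a Euclidean space $\bar V\neq0$. For a nonzero $\eta\in C_c^\infty(O)$ put
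\begin{equation}
\psi=\eta\,\Pi\phi .
\end{equation}
The next lemma is a version of an argument of Sudakov \cite{Sud}.

\begin{lemma}\label{rough}
Almost surely $\psi$ is not smooth.
\end{lemma}

\begin{proof}
Otherwise there are $\rho_k\ge1$ such that $\Delta=\{\phi:\|\psi\|_{C^k}\le\rho_k\text{ for all }k\}$ has positive measure. Prescribing a Taylor series at a point where $\eta\ne0$ gives $h\in\D$ with $\|\eta\Pi h\|_{C^k}\ge k\rho_k$ for all $k$. If $\Delta+th$ meets $\Delta+t'h$, then $|t-t'|k\le2$ for all $k$, so $t=t'$. We get uncountably many disjoint sets of positive measure, which is impossible.
\end{proof}

Let $\mathcal C(\bar V)$ be the compact set of positive semidefinite matrices of trace one on $\bar V$. An invertible matrix $a$ acts on it by
\begin{equation}
a\star M=\frac{aMa^T}{\Tr aMa^T}.
\end{equation}
Call $g\in\Gamma$ {\it adapted} if $\Pi R(g)=a_g\Pi$ on $O$, with $a_g:O\to GL(\bar V)$ smooth.

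\begin{lemma}\label{pol}
For each $x\in O$ there is a probability measure $\sigma_x$ on $\mathcal C(\bar V)$ which is invariant under $a_g(x)$ for all adapted $g$.
\end{lemma}

\begin{proof}
Take $\eta$ supported in the ball of small radius $r$ about $x$. As $\psi$ has compact support, Lemma \ref{rough} shows that almost surely there is a largest integer $s=s(\phi)$ with $\psi$ in the Sobolev space $H^s$. Under an adapted $g$,
\begin{equation}
\psi\to\psi'=a_g\psi+\eta\Pi c_g .
\end{equation}
So $s$ is unchanged by $g$, and likewise by translations in $\D$.

For $N\geq 1$ let $\Lambda_N$ be the Fourier multiplier
\begin{equation}
m_N(k)=\langle k\rangle^{s+1}\langle k/N\rangle^{-1},\qquad\langle k\rangle=(1+|k|^2)^{1/2}.
\end{equation}
Then $\Lambda_N\psi\in L^2$. Since $\psi\notin H^{s+1}$, monotone convergence gives
\begin{equation}\label{blow}
\|\Lambda_N\psi\|\to\infty .
\end{equation}

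Also $|\nabla m_N|\le C\langle k\rangle^s$, uniformly in $N$. The mean value theorem and Peetre's inequality give
\[
|m_N(k)-m_N(l)|\le C'\langle k-l\rangle^{|s|+1}\langle l\rangle^s .
\]
By Young's inequality we obtain Friedrichs' bound: for every smooth compactly supported matrix function $b$,
\begin{equation}\label{fried}
\sup_N\|[\Lambda_N,b]\psi\|\le C_b\|\psi\|_{H^s}.
\end{equation}

For a nonzero $w\in L^2(\R^3,\bar V\otimes\R^3)$ define
\[
M(w)=\|w\|^{-2}\sum_{i=1}^3\int w_iw_i^T\,d^3y\ \in\mathcal C(\bar V).
\]
In trace norm $|M(w')-M(w)|\le4\|w'-w\|/\|w\|$, and $M(aw)=a\star M(w)$ for constant $a$. Put
\[
M_N(\phi)=M(\Lambda_N\psi).
\]
This is a measurable function of $\phi$. It is a simple form of the defect measures of Tartar and G\'erard \cite{defect}.

Near the support of $\eta$ we can write $a_g=a_g(x)+b$, with $b$ smooth, compactly supported and $\sup|b|=O(r)$. Then
\[
\Lambda_N\psi'=a_g(x)\Lambda_N\psi+b\Lambda_N\psi+[\Lambda_N,b]\psi+\Lambda_N(\eta\Pi c_g).
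\]
The last two terms stay bounded in $L^2$. With \eqref{blow} this gives, almost surely,
\begin{equation}\label{equiv}
\limsup_{N\to\infty}|M_N(g\cdot\phi)-a_g(x)\star M_N(\phi)|\le C_g\,r ,
\end{equation}
where $C_g$ is independent of $\phi$ and of small $r$. In the same way $M_N(\phi+h)-M_N(\phi)\to0$ for $h\in\D$.

Let $F$ be Lipschitz on $\mathcal C(\bar V)$. Apply Lemma \ref{mix} to $F\circ M_N$, with $\mu'$ the image of $\mu$ under $g$:
\begin{equation}\label{same}
\int F(M_N(g\cdot\phi))\,d\mu-\int F(M_N(\phi))\,d\mu\to0 .
\end{equation}
Let $\sigma^r$ be a weak limit point of the laws of $M_N$. It does not depend on $g$ or $F$. By \eqref{equiv}, \eqref{same} and Fatou's lemma,
\[
\Big|\int F(a_g(x)\star M)\,d\sigma^r-\int F\,d\sigma^r\Big|\le C_g\,{\rm Lip}(F)\,r .
\]
Any weak limit point of $\sigma^r$ as $r\to0$ serves as $\sigma_x$.
\end{proof}

\subsection{Proof of Theorem \ref{break}}

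What remains is finite-dimensional, and is in the spirit of Furstenberg \cite{Fur}.

A loxodromic $\gamma$ splits $V$ as $V_1\oplus V_0\oplus V_{-1}$. On $V_j$ it acts as $|z|^{2j}$ times an isometry of a suitable Euclidean metric. We claim:

\begin{quote}
$(*)$ A $\gamma$-invariant probability measure on $\mathcal C(V)$ is carried by matrices whose range lies in a single $V_j$.
\end{quote}

To see this, write $M=\sum_\alpha w_\alpha w_\alpha^T$. Let $t_j(M)$ be the sum of the squared norms of the $V_j$-components of the $w_\alpha$. For $j\ne k$ the set where $t_jt_k>0$ is invariant. On it, $\gamma$ shifts $\log(t_j/t_k)$ by $4(j-k)\log|z|\neq0$. A finite measure on $\R$ invariant under a nonzero shift vanishes. So this set is null, which proves $(*)$. The same proof applies to any invariant subspace of $V$.

Suppose now that $\Gamma(x)$ is not elementary. Choose $g,g'\in\Gamma$ whose values at $x$ are loxodromic with no common eigenline. This stays true on a ball $O$ around $x$, and the four eigenlines vary smoothly there. Call the two splittings $V_j(y)$ and $V'_k(y)$. By Lemma \ref{pol} with $\Pi=1$, and by $(*)$, at every $y\in O$ the measure $\sigma_y$ is carried by matrices with range in one of the spaces
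\begin{equation}\label{inter}
V_j(y)\cap V'_k(y).
\end{equation}

{\it Connection.} Identify $sl(2,\C)$ with ${\rm Sym}^2\C^2$. If $o,\iota$ are the eigenspinors of $g(y)$, the $V_j$ are $\C o^2$, $\C o\iota$ and $\C\iota^2$. By unique factorisation of binary forms, all the spaces \eqref{inter} vanish. This is a contradiction.

{\it Frame.} Now $V_{\pm1}$ are the two fixed null lines and $V_0$ is the spacelike plane Minkowski-orthogonal to them. So only $L(y)=V_0(y)\cap V_0'(y)$ can be nonzero, and it must be. Three distinct null lines are linearly independent. Hence $L(y)$ is the orthogonal complement of three of the four null lines. It is a spacelike line depending smoothly on $y$.

It follows that $\sigma_y$ is the point mass at the projector onto $L(y)$. So $g(y)$ and $g'(y)$ preserve $L(y)$. Choose smooth surjections $\Pi(y):V\to\R^3$ with kernel $L(y)$. Both $g$ and $g'$ are adapted to $\Pi$, and Lemma \ref{pol} gives an invariant measure on the matrices over $V/L(x)\cong L(x)^\perp$. By $(*)$, one of the spaces $V_j\cap V'_k\cap L(x)^\perp$ is nonzero. But each is contained in $L(x)\cap L(x)^\perp=0$. This contradiction completes the proof. \qed

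\medskip
Remark: The proof used neither the law for $p$, nor the form of the smooth term $c_g$, nor the number of spatial components. Suppose for instance that the Gauss law is first solved in an axial gauge, and the two transverse components are quantised canonically. Then the theorem applies to the residual large gauge transformations.

\section{Treatment of the Gauss Law: What Can Be Kept}

Let $\G(H)$ be the group of smooth maps $\R^3\to H$ which are constant outside a compact set. It contains the small gauge transformations and the global ones.

\begin{theorem}\label{keep}
Let $H$ be $H_{\rm t}$, $H_{\rm n}$ or $H_{\rm p}$. For either canonical pair there is an irreducible representation with the following properties.
\begin{enumerate}
\item[(a)] $\G(H)$ is implemented by a unitary representation $U$, with no projective phase. Each $U(e^{t\chi})$ has a self-adjoint generator $Q(\chi)$.
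\item[(b)] Every unbroken gauge transformation has all its values in $H$.
\item[(c)] For $H_{\rm n}$ and $H_{\rm p}$, given any integer $q\ge4$, it can be arranged that $\mu$ lives on fields with $x^\alpha\partial^\beta\phi$ bounded and continuous for $|\alpha|+|\beta|\le q-2$.
\end{enumerate}
\end{theorem}

Part (b) follows from (a), Theorem \ref{break} and the maximality of $H$. So only (a) and (c) need a construction.

We use the norms $\|f\|_t=\|(-\Delta+|x|^2)^{t/2}f\|_{L^2}$, $t\in\mathbb Z$, and call the completions of the test functions $\Sp_t$. For $t\geq0$ this norm is equivalent to $\sum_{|\alpha|+|\beta|\le t}\|x^\alpha\partial^\beta f\|_{L^2}$ \cite[\S25]{Shubin}. The following facts result.
\begin{itemize}
\item Functions in $C_b^t$, that is with $t$ bounded continuous derivatives, act as bounded multipliers on $\Sp_{\pm t}$.
\item Elements of $\Sp_{t+2}$ have $x^\alpha\partial^\beta f$ bounded and continuous for $|\alpha|+|\beta|\le t$.
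\item The inclusion $\Sp_{t+4}\subset\Sp_t$ is Hilbert--Schmidt. So the centred Gaussian measure $\gamma_{t+4}$ with Cameron--Martin space $\Sp_{t+4}$ lives on $\Sp_t$.
\end{itemize}
We also use the Cameron--Martin theorem \cite{Bog}. A product of Gaussian measures is quasi-invariant under a sequence of shifts if and only if their Cameron--Martin norms are square summable. A Gaussian measure is ergodic under a dense subspace of its Cameron--Martin space.

\subsection{From Measures to Operators}\label{ops}

Let $X\supset\D$ be a separable Hilbert space of distributions on which $\G(H)$ acts, and on which $S_g$ is defined and continuous. Suppose that $\mu$ is a probability measure on $X$, quasi-invariant under $\D$ and $\G(H)$, and ergodic under $\D$.

On $L^2(\mu)$ let $u(f)$ be multiplication by $e^{i\phi(f)}$. For a map $T$ preserving the null sets, put
\[
(U_T\Psi)(\phi)=\Big(\frac{dT_*\mu}{d\mu}\Big)^{1/2}(\phi)\,\Psi(T^{-1}\phi).
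\]
Take $v(h)=U_T$ with $T\phi=\phi+h$. With $T_g\phi=g\cdot\phi$, take
\begin{equation}
U(g)=U_{T_g}\,e^{iS_g(\phi)} .
\end{equation}
The identity \eqref{Sg} gives $U(g)U(g')=U(gg')$. Conjugation by $U_{T_g}$ and then by $e^{iS_g}$ gives \eqref{action}.

The $u(f)$ generate the maximal abelian algebra $L^\infty(\mu)$. An operator commuting with $u$ and $v$ is thus a translation invariant function, hence a scalar. So the representation is irreducible.

Continuity is automatic. Radon--Nikodym derivatives can be chosen jointly Borel in the group element and in $\phi$. A Borel homomorphism from a Polish group to the unitary group of a separable Hilbert space is strongly continuous \cite[Theorem 9.10]{Kechris}. This applies to translations by any separable Hilbert space $Y\subset X$, continuously embedded, under which $\mu$ is quasi-invariant. It applies also to the elements of $\G(H)$ which are constant outside a fixed ball. Stone's theorem then supplies $Q(\chi)$.

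It remains to find $\mu$.

\subsection{The Timelike Sector}

For the connection take white noise, $\mu=\gamma_0$ on $X=\Sp_{-4}$. For $g\in\G(SU(2))$, the operator $R(g)$ is orthogonal on $L^2$ and $c_g\in\D$. So $\mu$ has all the required properties. This is the energy representation \cite{energy}, together with a Fock space for the boost components.

For the frame, $S_g$ needs care since it multiplies two fields at one point. But for $SU(2)$-valued $g$,
\[
S_g(e)=2\int\epsilon_{0ijk}\,e^0\wedge e^i\wedge(g^{-1}dg)^{jk},
\]
and $e^0$ is a singlet. So take $\gamma_8$ for $e^0$ and $\gamma_0$ for the $e^i$. The product measure is invariant under $\G(SU(2))$. It lives on $X=\Sp_4\oplus\Sp_{-4}$, where $S_g$ is a continuous bilinear form.

\subsection{The Null Sectors}\label{null}

No Gaussian measure works here. A boost which is constant on a ball rescales infinitely many independent Gaussian variables by a fixed factor, and so produces a singular measure.

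Instead we add up infinitely many pieces of the field, each carrying its own random gauge transformation. The laws of these transformations become more and more nearly invariant. Such products are a familiar device in the ergodic theory of amenable groups. The work is to keep the sum regular and ergodic.

Fix $q\ge4$ and put
\[
X=\Sp_q,\qquad Z=\Sp_{q+4},\qquad Y=\Sp_{q+5}.
\]

{\it Step 1: random gauge transformations.} Write
\[
g(\lambda,b)=\begin{pmatrix}e^\lambda&0\\0&e^{-\lambda}\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix},
\]
so that
\begin{equation}\label{law}
g(\lambda,b)\,g(\lambda',b')=g(\lambda'+\lambda,\ b'+e^{-2\lambda'}b).
\end{equation}
As $\R^3$ is simply connected, every element of $\G(H_{\rm n})$ has this form, with $\lambda,b$ smooth and constant outside a ball.

Let $\mathcal K_t=\C\oplus\Sp_t$ consist of constants plus complex scalar functions in $\Sp_t$, regarded as a real Hilbert space. For $m\ge1$ take independent centred Gaussian variables $\lambda_m^\circ$ and $b_m^\circ$, with Cameron--Martin spaces $\mathcal K_{q+17}$ and $\mathcal K_{q+11}$. Almost surely
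\[
\lambda_m^\circ\in\mathcal K_{q+13}\subset C_b^{q+11},\qquad b_m^\circ\in\mathcal K_{q+7}\subset C_b^{q+5}.
\]

Put $\lambda_m=2^m\lambda_m^\circ$. Multiplication by $e^{-2\lambda_m}$ is bounded on $\mathcal K_{q+11}$. On the constants this follows by writing $e^{-2w}=1+wF(w)$ with $F$ entire, where $w$ is the $\Sp_{q+13}$-part of $\lambda_m$. Call the operator norm $\kappa_m$. Choose numbers $\beta_m>0$ with ${\rm Prob}(\kappa_m>2^{-m}\beta_m)\le2^{-m}$, and put
\[
g_m=g(\lambda_m,\beta_mb_m^\circ).
\]

By \eqref{law}, multiplying every $g_m$ on the left by the same $g(\lambda,b)\in\G(H_{\rm n})$ amounts to
\[
b_m^\circ\to b_m^\circ+\beta_m^{-1}e^{-2\lambda_m}b,\qquad\lambda_m^\circ\to\lambda_m^\circ+2^{-m}\lambda .
\]
By Borel--Cantelli, the first shifts are almost surely square summable in $\mathcal K_{q+11}$. The second ones are square summable in $\mathcal K_{q+17}$. Apply the Cameron--Martin theorem first at fixed $(\lambda_m^\circ)$, and then to $(\lambda_m^\circ)$. It follows that {\it the law of the sequence $(g_m)$ is equivalent to that of $(gg_m)$.}

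\medskip
{\it Step 2: the measure.} The multipliers $R_m=R(g_m)$ and their inverses are bounded on $X$, $Z$ and $Y$. Let $d_m\ge1$ be the largest of these six norms. Choose numbers $C_m\ge1$ with ${\rm Prob}(d_m>C_m)\le2^{-m}$. Almost surely $d_m\le C_m$ for all large $m$. Define
\begin{equation}\label{param}
\varepsilon_m=\frac{2^{-m}}{C_m},\qquad\nu_m=\frac{2^m(C_1\cdots C_m)^2\,C_{m+1}}{\varepsilon_{m+1}} .
\end{equation}

Let $J_m$ be the spectral projection of $-\Delta+|x|^2$ for the interval $[0,\nu_m^2]$. It has finite rank and is orthogonal in each $\Sp_t$, and
\begin{equation}\label{smooth}
\|(1-J_m)f\|_Z\le\nu_m^{-1}\|f\|_Y .
\end{equation}

Take fields $\xi_m$ of law $\gamma_{q+4}$, independent of each other and of the $g_m$. They lie in $X$ and have Cameron--Martin space $Z$. Put
\begin{equation}\label{series}
\phi_m=\varepsilon_mR_mJ_m\xi_m\in Y,\qquad\phi_{>n}=\sum_{m>n}\phi_m .
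\end{equation}
For large $m$, $\|\phi_m\|_X\le2^{-m}\|\xi_m\|_X$, so the series converges almost surely in $X$. Let $\mu_n$ be the law of $\phi_{>n}$, and let $\mu=\mu_0$. It satisfies (c).

Applying $R(g)$ to \eqref{series} replaces $(g_m)$ by $(gg_m)$. By Step 1, $\mu$ is quasi-invariant under $R(g)$ for $g\in\G(H_{\rm n})$.

\medskip
{\it Step 3: each $\mu_n$ is quasi-invariant under translations by $Y$.} Fix $h\in Y$ and condition on the $g_m$. Start with $r_n=h$, and for $m>n$ define
\[
k_m=J_mR_m^{-1}r_{m-1},\qquad r_m=r_{m-1}-R_mk_m=R_m(1-J_m)R_m^{-1}r_{m-1}.
\]
Then $\|r_m\|_Y\le d_m^2\|r_{m-1}\|_Y$. By \eqref{smooth},
\[
\|r_m\|_Z\le\nu_m^{-1}(d_1\cdots d_m)^2\|h\|_Y .
\]
So by \eqref{param}, $r_m\to0$ in $Z$, and
\[
\varepsilon_{m+1}^{-1}\|k_{m+1}\|_Z\le\varepsilon_{m+1}^{-1}d_{m+1}\|r_m\|_Z\le c\,2^{-m}\|h\|_Y ,
\]
where $c=\prod_j\max(1,d_j/C_j)^2$ is almost surely finite.

The shifts $\xi_m\to\xi_m+k_m/\varepsilon_m$ are therefore square summable in $Z$, and preserve null sets. They change $\phi_{>n}$ by $\sum_{m>n}R_mk_m=h$. Integrating over the $g_m$ proves the claim.

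In particular $\mu$ is quasi-invariant under $\D$. Since $c_g\in\D$, it is quasi-invariant under the full action of $\G(H_{\rm n})$.

\medskip
{\it Step 4: ergodicity.} Let a bounded $F$ be invariant a.e.\ under each $h\in\D$. As an operator it commutes with these $v(h)$. Now $\D$ is dense in $Y$, and $v$ is strongly continuous on $Y$ by Section \ref{ops}. So $F$ is invariant a.e.\ under each $h\in Y$.

The sum $\phi_1+\dots+\phi_n$ lies in $Y$ and is independent of $\phi_{>n}$. Hence $\mu$ is an average of $Y$-translates of $\mu_n$, and by Step 3 is equivalent to $\mu_n$. Fubini's theorem gives
\[
F(\phi_{>0})=F(\phi_{>n})\quad\text{almost surely, for every }n .
\]
So $F(\phi_{>0})$ is a tail variable of the independent sequence $(g_m,\xi_m)$. By Kolmogorov's zero-one law it is constant.

The functional $S_g$ is continuous on $X\subset L^2$. Section \ref{ops} now proves Theorem \ref{keep} for $H_{\rm n}$.

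\medskip
{\it Step 5: the group $H_{\rm p}$.} Repeat the construction with $g_m=g(\lambda_m,0)$. This handles the diagonal gauge transformations. Together with the constant matrix $w=i\tau_2\in SU(2)$, they generate $\G(H_{\rm p})$. Since $wg(\lambda,0)=g(-\lambda,0)w$, applying $R(w)$ to \eqref{series} amounts to $\lambda_m\to-\lambda_m$ and $\xi_m\to R(w)\xi_m$. This preserves the law. Theorem \ref{keep} is proved. \qed

\begin{corollary}
For a subgroup $H\subset SL(2,\C)$, the group $\G(H)$ is unbroken in some sector if and only if $H$ is elementary. For a connected Lie subgroup $H$, all its small Gauss operators are self-adjoint generators in some sector if and only if $H$ fixes a timelike vector or a null direction.
\end{corollary}

\begin{proof}
In both cases $\Gamma(x)\supset H$, so Theorem \ref{break} gives necessity. A connected subgroup of $H_{\rm p}$ lies in $H_{\rm n}$. For sufficiency, apply a constant gauge transformation to the fields of Theorem \ref{keep}.
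\end{proof}

\subsection{String Localised Fields}

Take the $H_{\rm n}$ sector of the connection. By (c), $A$ is twice differentiable and $|A(x)|=O(|x|^{-2})$. So the parallel transport $W(x,\hat n)$ from $x$ to infinity along the ray $x+\tau\hat n$ converges. It is a continuous function of $A\in X$.

Thus the Dirac--Wilson line, which \cite{Bal} adapts from \cite{MRS}, is a matrix of commuting normal operators. No smearing or renormalisation is needed. For $g\in\G(H_{\rm n})$,
\begin{equation}
U(g)^*W(x,\hat n)U(g)=g(\infty)\,W(x,\hat n)\,g(x)^{-1}.
\end{equation}
The dressed curvature $W(x,\hat n)F(x)W(x,\hat n)^{-1}$ is an operator too. As a function of $A$ it is invariant under all small $SL(2,\C)$ gauge transformations, broken or not.

If a large gauge transformation is a non-constant function of $x/|x|$ for large $|x|$, then $c_g\notin L^2$. It maps $X$ to a set disjoint from $X$, and so changes the sector.

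\section{Theta Vacua in a Null Sector}

We stay with the same sector. For $g\in\G(SL(2,\C))$, the fields $(g\cdot\phi,g\cdot p)$ define another irreducible representation. By Theorem \ref{keep}, $g$ and $g'$ give equivalent ones exactly when $g^{-1}g'$ has values in $H_{\rm n}$. So these sectors are labelled by the {\it field of null directions}
\begin{equation}
\ell(x)=g(x)\ell_0\in S^2 ,
\end{equation}
where $\ell_0$ is the direction fixed by $H_{\rm n}$.

The Chern--Simons term
\begin{equation}
K(A)=\frac1{8\pi^2}\int\Tr\Big(A\wedge dA+\frac23A\wedge A\wedge A\Big),
\end{equation}
with the trace in the $(1/2,0)$ representation, is continuous on $X$. It obeys $K(g\cdot A)=K(A)+\deg g$, where $\deg g$ is the winding number. Since $\pi_3(H_{\rm n})=0$, the twist $e^{i\theta\,{\rm Re}K}$ is a unitary in the field algebra which commutes with $U(\G(H_{\rm n}))$.

For the same reason, a transformation $k\in\G(SU(2))$ of winding number one, such as a Skyrme soliton, is broken. Its powers give mutually inequivalent sectors. On their direct sum, $k$ is implemented by the shift $T$ of the summands, and
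\begin{equation}
T^*\,e^{i\theta\,{\rm Re}K}\,T=e^{i\theta}\,e^{i\theta\,{\rm Re}K}.
\end{equation}
This is the relation behind the theta vacua of \cite{Bal}, now as an identity of bounded operators. The shift has continuous spectrum, so theta vacua are its generalised eigenvectors.

\section{On Frames as Operators and Can They Be Inverted?}

It is asked in \cite{Bal} what invertibility can mean for a quantised frame, given that products of fields at one point usually diverge. The $H_{\rm n}$ sector of the frame gives an answer.

There $e(x)$ is a matrix of commuting self-adjoint operators. So $E_{cd}=\epsilon_{abcd}e^a\wedge e^b$ and the induced metric are defined at each point.

The law of $e(x)$ on $\R^{12}$ is quasi-invariant under all translations, hence equivalent to Lebesgue measure. So {\it at any given point the spatial frame has rank three with probability one, in every normal state.}

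Regions behave differently. Let $\Omega\subset X$ be the set of frames of rank three throughout a closed ball. It is open, non-empty and gauge invariant. Its complement also has interior points. Indeed, the $4\times3$ matrices of rank two form a submanifold of codimension two, and a transversal crossing of it survives $C^1$-small perturbations.

The support of $\mu$ is closed and invariant under the dense subspace $\D$, so it is all of $X$. Hence $\mathsf P(\Omega)$ is neither $0$ nor $1$. Invertibility over a region is thus a non-trivial gauge invariant projection in the field algebra of this sector.

\section{Conclusions for Palatini Gravity}

\begin{enumerate}
\item No sector of the canonical fields carries the full $SL(2,\C)$ Gauss law by self-adjoint operators, even over one small ball. The same is true of $SL(2,\R)$. The loss of unitarity for boosts in \cite{Bal} is therefore not a defect of that construction. Once local $SU(2)$ is unbroken, every $g$ with a single value outside $SU(2)$ is broken.

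\item $SU(2)$ is one of exactly three maximal choices. The largest is the four-dimensional stabiliser of a null direction. It has irreducible representations with self-adjoint Gauss operators for boosts and null rotations.

\item In these null sectors, Wilson lines, the Chern--Simons twist and pointwise frames all exist as operators.

\item The results are kinematical. The condition $Q(\chi)\Psi=0$ has to be read on generalised vectors or on observables. For the connection it has no normalisable solution, since $\chi=if\tau_3$ translates the $\tau_3$-component of $A$ by a multiple of $df$. We do not construct a physical inner product, and we do not treat the diffeomorphism and Hamiltonian constraints or the spin-isospin mixing of \cite{Bal}.

\item A quantisation which keeps local Lorentz symmetry unitarily must leave the setting of Section \ref{sectors}. It can allow a non-trivial centre, or give up the canonical fields as operator-valued distributions on a separable Hilbert space.
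\end{enumerate}

\end{document}
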